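\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\sumint}{\mathop{\sum\hspace{-1.05em}\int}\nolimits}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}[1]{[\![#1]\!]}

\begin{document}

\begin{center}
{\LARGE\bf THE TRACE ANOMALY AND THE\\ GLUON CONDENSATE IN QCD\\[2mm]
AT LOW TEMPERATURE TO FOUR LOOPS}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\large\bf Abstract}
\end{center}

\noindent
The trace anomaly ties the gluon condensate at finite temperature to the
equation of state. With massless quarks the condensate starts to melt at order
$T^8$, which corresponds to three loops in chiral perturbation theory. We derive
the complete next term, of order $T^{10}$, for any number of flavors with
spontaneously broken chiral symmetry. First we reduce all graphs of this order,
which have up to four loops, to two sum-integrals. We then show that both are
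finite. The new term therefore carries no chiral logarithm, and it contains no
coupling constant beyond those with four derivatives. One sum-integral is found
in closed form, and the other is expressed through convergent series and
integrals. Finally we evaluate the result for two and three flavors. With the
measured coupling constants the new term accelerates the melting.

\section{Introduction}

Classical chromodynamics with massless quarks conserves the dilatation current.
After renormalization the divergence of this current, which is the trace of the
energy momentum tensor, is proportional to the square of the gluon field
strength \cite{trace}. The vacuum value of that operator is the gluon condensate
of Shifman, Vainshtein and Zakharov \cite{SVZ}. Leutwyler \cite{Leut} obtained
its dependence on the temperature from the pressure of the pion gas, which he
had calculated with Gerber to three loops \cite{GeLe}. Boyd and Miller
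\cite{BoMi} and Miller \cite{Mill} applied the same relation to lattice data,
both for the pure gauge theory and with dynamical quarks. In \cite{Mill} the low
temperature behavior with quarks is described by Leutwyler's $T^8$ law with an
undetermined remainder $O(T^{10})$.

Much has been learned since then at higher temperatures. The equation of state
with physical quark masses has been extrapolated to the continuum
\cite{lattice}, and the weak coupling series for the pure gauge theory has been
completed at order $g^6$ \cite{g6}. At low temperatures the three loop result
has, to our knowledge, remained the last complete order. Hofmann \cite{Hof}
extended it to the $O(N)$ model, for which the first correction in $1/N$ has
also been studied \cite{largeN}. Three massive flavors were treated to two loops
in \cite{AYZ}. Recently Cheung and Rosen \cite{ChRo} showed for weakly coupled
theories that the terms $T^8,T^{12},\dots$ of the pressure are positive. Their
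argument rests on two body forward scattering and leaves the term $T^{10}$ open.

Here we calculate this term. In the next section we recall the relation between
the condensate and the pressure and state the result. Section 3 reduces the
graphs, Section 4 removes the regularization and Section 5 evaluates the two
constants that remain. After this we turn to the size of the effect and to quark
masses. For the sum-integrals we use the mixed representation of Arnold and Zhai
\cite{ArZh}, which Gynther et al.\ \cite{Gyn} carried to four loops in $\phi^4$
theory.

\section{The Trace Anomaly at Low Temperature}

We normalize $G^2$ so that the trace of the energy momentum tensor for massless
quarks is $-G^2$. If $p(T)$ is the pressure with the vacuum part removed,
Leutwyler's equation reads
\begin{equation}
\langle G^2\rangle_T=\langle G^2\rangle_0-\Theta^\mu_\mu(T),\qquad
\Theta^\mu_\mu(T)=T\frac{dp}{dT}-4p .
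\label{leut}
\end{equation}
We take $N\geq2$ massless flavors whose chiral symmetry is spontaneously broken
to $SU(N)$. The power series of $p$ is then determined by the Goldstone bosons.
Its known part is \cite{GeLe,Hof}
\begin{equation}
p=(N^2-1)\frac{\pi^2T^4}{90}
\left[1+\frac{N^2T^4}{144F^4}\ln\frac{\Lambda_p}{T}\right]+O(T^{10}),
\label{known}
\end{equation}
where $F$ is the pion decay constant in the chiral limit. For two flavors
$\Lambda_p\simeq0.275$ GeV.

In units with $F=1$ the Euclidean effective Lagrangian is \cite{GaLe,BCE}
\begin{equation}
\begin{split}
{\cal L}={}&\tfrac14\tr u_\mu u_\mu-L_0\tr u_\mu u_\nu u_\mu u_\nu
-L_1(\tr u_\mu u_\mu)^2\\
&-L_2(\tr u_\mu u_\nu)^2-L_3\tr u_\mu u_\mu u_\nu u_\nu+\dots
\end{split}
\label{lag}
\end{equation}
Here $u_\mu=-i\,{\cal U}^{-1/2}(\partial_\mu{\cal U})\,{\cal U}^{-1/2}$,
${\cal U}=\exp(i\lambda^a\phi^a)$ and $\tr\lambda^a\lambda^b=2\delta^{ab}$.
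We shall need only the combination
\begin{equation}
\ell=2L_2-4L_1+N(2L_0-L_3).
\label{ell}
\end{equation}
The poles of $L_0,\dots,L_3$ are proportional to $N/48$, $1/16$, $1/8$ and
$N/24$ \cite{BCE}. Hence $\ell$ is finite and independent of the renormalization
scale.

Our result is that the next term of \eqref{known} is
\begin{equation}
p_{10}=N(N^2-1)\frac{\pi^2}{768}
\left[N^2(a+c)+768\pi^2a\,\ell\right]\frac{T^{10}}{F^6}.
\label{p10}
\end{equation}
By \eqref{leut} the gluon condensate becomes
\begin{equation}
\boxed{\begin{aligned}
\langle G^2\rangle_T={}&\langle G^2\rangle_0
-N^2(N^2-1)\frac{\pi^2}{3240}\frac{T^8}{F^4}
\left(\ln\frac{\Lambda_p}{T}-\frac14\right)\\
&-N(N^2-1)\frac{\pi^2}{128}
\left[N^2(a+c)+768\pi^2a\,\ell\right]\frac{T^{10}}{F^6}+\dots
\end{aligned}}
\label{main}
\end{equation}
The omitted terms are of order $T^{12}$ times logarithms. The constants $a$ and
$c$ are pure numbers which do not depend on $N$. The first is
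\begin{equation}
a=\frac{79}{311850}+\frac4{105}\left[\frac{\zeta'(6)}{\zeta(6)}
-2\frac{\zeta'(8)}{\zeta(8)}+\frac{\zeta'(10)}{\zeta(10)}\right]
=-3.4257\times10^{-5}.
\label{aval}
\end{equation}
The second is the sum of the three convergent expressions \eqref{c1},
\eqref{c2} and \eqref{c3} below. Its value is
\begin{equation}
c\simeq1.34\times10^{-3}.
\label{cval}
\end{equation}
The formulas for $p_{10}$, $a$ and $c$ are exact in chiral perturbation theory.
The decimal value \eqref{cval} comes from a quadrature done by hand, whose error
is estimated but not rigorously bounded.

\section{The Goldstone Boson Gas to Four Loops}

We work in $d=4-2\epsilon$ dimensions and write
$\sumint_K=T\sum_{k_4}\int d^{d-1}k/(2\pi)^{d-1}$. The sum-integral of a
polynomial vanishes, and so does the contribution of the functional measure.

A graph with $L$ loops, whose vertices have $D_v$ derivatives, is of order
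$T^{2+2L+\sum_v(D_v-2)}$. After the usual field redefinitions every vertex has
at least four legs. Vertices with an odd number of legs, such as those of Wess
and Zumino, occur in pairs and first contribute at order $T^{14}$. At order
$T^{10}$ this leaves three classes:
\begin{enumerate}
\item four loop graphs whose vertices all have two derivatives;
\item three loop graphs in which one vertex has four derivatives;
\item the two loop graph with one vertex of six derivatives.
\end{enumerate}
The third class vanishes. Its numerator is a homogeneous cubic polynomial in
$K^2$, $K'^2$ and $K\cdot K'$. A factor $K^2$ or $K'^2$ cancels a propagator
and leaves the sum-integral of a polynomial, while $(K\cdot K')^3$ is odd
in $K$.

\subsection*{The sum-integrals}

We need the tadpoles $I=\sumint_K1/K^2$ and
$J_{\mu\nu}=\sumint_KK_\mu K_\nu/K^2$, where $J_{\mu\mu}=0$. With $K'=P-K$ we
define the bubbles
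\begin{gather}
\Pi=\sumint_K\frac1{K^2K'^2},\qquad
Y=\sumint_K\frac{2K\cdot K'}{K^2K'^2}=P^2\Pi-2I,\\
W_{\mu\nu}=\sumint_K\frac{(K-K')_\mu(K-K')_\nu}{K^2K'^2}
-2I\frac{P_\mu P_\nu}{P^2}.
\end{gather}
From $P\cdot(K-K')=K^2-K'^2$ and $(K-K')^2=2K^2+2K'^2-P^2$ one finds
$P_\mu W_{\mu\nu}=0$ and $\tr W=-Y$. The reasoning used for the third class also
gives
\begin{equation}
\sumint_PY=0,\qquad\sumint_PP^2Y=4J_{\mu\nu}J_{\mu\nu},\qquad\sumint_PP^4Y=0 .
\label{lin}
\end{equation}
The pressure will be expressed through
\begin{equation}
B=\sumint_PY^2,\qquad A=\sumint_PP^2Y^2,\qquad
C=\sumint_P\left(\tr W^3-Y^3\right).
\end{equation}
The first of these is of order $T^8$, and the other two are of order $T^{10}$.

Let $\bb f$ be the sum-integral of $f/(K_1^2K_2^2K_3^2K_4^2)$ over momenta with
$\sum K_i=0$. It belongs to the basketball graph, in which two vertices are
joined by four lines. We put $s=(K_1+K_2)^2$, $t=(K_1+K_3)^2$, $u=(K_1+K_4)^2$
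and $\sigma=s+t+u=\sum K_i^2$. The bracket is invariant under permutations of
$s,t,u$. A factor $\sigma$ cancels one line and leaves three tadpoles, so that
\begin{equation}
\bb{\sigma s}=0,\qquad\bb{\sigma st}=0,\qquad
\bb{\sigma s^2}=16IJ_{\mu\nu}J_{\mu\nu}.
\label{sig}
\end{equation}
By \eqref{lin} we also have $\bb{s^2}=B$ and
$\bb{s^3}=A+16IJ_{\mu\nu}J_{\mu\nu}$. Comparison with \eqref{sig} gives
$\bb{st}=-B/2$, $\bb{s^2t}=-A/2$ and $\bb{stu}=A$. Since
$t-u=(K_1-K_2)\cdot(K_3-K_4)$, we obtain in every dimension the crossing
relation
\begin{equation}
\sumint_PP^2\tr W^2=\bb{s(t-u)^2}=-3A .
\label{cross}
\end{equation}

\subsection*{The graphs with four loops}

We first let the fields take values on the sphere $S^n$, so that $n=3$
corresponds to two flavors. In normal coordinates the leading Lagrangian is
$\frac12g_{ab}\partial_\mu\phi^a\partial_\mu\phi^b$ with
\begin{equation}
g_{ab}=\delta_{ab}+\left(-\tfrac13+\tfrac2{45}\phi^2+\dots\right)
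(\phi^2\delta_{ab}-\phi_a\phi_b).
\end{equation}
At one vertex, the contraction of two differentiated fields gives
$J_{\mu\mu}=0$, and that of $\phi$ with $\partial_\mu\phi$ vanishes too. A
tadpole therefore turns a vertex into another one with two derivatives and two
legs fewer. If only two legs remain, the vertex is proportional to $K^2$ and
cancels a propagator. By repeating this step, every graph which factorizes
completely into single loops is reduced to $\sumint1=0$.

There remain the basketball with one tadpole, on a line or on a vertex, and the
triangle with three double lines. The tadpole adds
$\frac12I\,\partial^2g_{ab}/\partial\phi^c\partial\phi^c$ to the metric. The
metric then takes the form
$Z\delta_{ab}+\alpha\phi_a\phi_b+\beta\phi^2\delta_{ab}+\dots$, where
\begin{equation}
Z=1-\frac{n-1}3I,\qquad\alpha=\frac13-\frac{2n+8}{45}I,\qquad
\beta=-\frac13+\frac{4n+6}{45}I .
\end{equation}
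The quartic vertex is
$\Gamma=\delta_{12}\delta_{34}[(\alpha-2\beta)s+\beta\sigma]$ plus the two
crossed terms. Using \eqref{sig}, we find to first order in $I$
\begin{equation}
p_{\rm ball}=\frac{\bb{\Gamma\cdot\Gamma}}{48Z^4}
=\frac{n(n-1)}{16}\frac{(\alpha-2\beta)^2}{Z^4}B
=\frac{n(n-1)}{16}\left[1+\frac49(2n-5)I\right]B .
\label{ball}
\end{equation}
The leading term is the three loop graph of \cite{GeLe,Hof}.

The triangle is $-1/48$ times the trace of the third power of $\Gamma$, regarded
as an operator on pairs of lines with total momentum $P$. Here
$\alpha-2\beta=1$ and $\beta=-1/3$. The operator splits into three channels:
\begin{center}
\begin{tabular}{lcc}
channel&multiplicity&kernel\\\hline
singlet&$1$&$(n-1)(s-\sigma/3)$\\
symmetric traceless&$(n+2)(n-1)/2$&$-(s-\sigma/3)$\\
antisymmetric&$n(n-1)/2$&$t-u$
\end{tabular}
\end{center}
In the last channel $t-u=-Q\cdot Q'$, where $Q$ and $Q'$ are the relative momenta
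$K-K'$ before and after the vertex. Its trace is $-\tr W^3-8I^3$, and the
constant drops out of the sum-integral over $P$.

The first two channels together have the weight
$(n-1)^3-\frac12(n+2)(n-1)=\frac12n(n-1)(2n-5)$. Their kernel is
$s-\sigma/3=P^2-(E+E')/3$, where $E$ and $E'$ are the values of $K^2+K'^2$ before
and after the vertex. It has rank two, and on the span of $1$ and $E$ it acts as
\begin{equation}
{\cal M}=\begin{pmatrix}P^2&-\frac13\\-\frac13&0\end{pmatrix}
\begin{pmatrix}\Pi&2I\\2I&2P^2I\end{pmatrix},\qquad
\tr{\cal M}=Y+\tfrac23I,\quad\det{\cal M}=-\tfrac29IY .
\end{equation}
Thus $\tr{\cal M}^3=Y^3+\frac83IY^2$ up to terms at most linear in $Y$, which do
not contribute by \eqref{lin}. We get
\begin{equation}
p_{\triangle}=\frac{n(n-1)}{96}\sumint_P
\left[\tr W^3-(2n-5)\left(Y^3+\tfrac83IY^2\right)\right].
\label{tri}
\end{equation}
The terms $IB$ cancel between \eqref{ball} and \eqref{tri}. The sum of the first
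class is therefore
\begin{equation}
p^{(1)}=\frac{n(n-1)}{96}\left[C-2(n-3)\sumint_PY^3\right].
\label{class1}
\end{equation}
The cancellation is a useful check. The bubbles $Y$ and $W$ can be written with
derivatives of the propagator alone. Hence \eqref{class1} is unchanged when a
constant is added to the propagator, as is expected for an invariant quantity
\cite{Elit}.

We now pass to $SU(N)$. In normal coordinates a vertex with $2k+2$ legs is a
connected product of $2k$ structure constants, with a coefficient that does not
depend on $N$. The flavor factor of a four loop graph is thus a connected cubic
graph made of six $f_{abc}$. A double edge in it gives a factor $N$ and a
triangle a factor $N/2$, each time removing two $f$'s. The only simple cubic
graph on six vertices without a triangle is $K_{3,3}$, which vanishes by
antisymmetry. Every flavor factor is therefore a fixed multiple of
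$N^3(N^2-1)$. Equation \eqref{class1} with $n=3$ fixes the total coefficient:
\begin{equation}
p^{(1)}=\frac{N^3(N^2-1)}{384}\,C .
\label{class1N}
\end{equation}

\subsection*{The graphs with three loops}

The second class can be treated for the sphere and for $SU(N)$ together. Let
$R_{abcd}$ be the curvature tensor, which for $SU(N)$ is $f_{abe}f_{cde}$, and
let $R_{acbc}=\rho\,\delta_{ab}$. The terms with four derivatives have the form
\begin{equation}
-H_{abcd}\,e^a_\mu e^b_\mu e^c_\nu e^d_\nu,\qquad
e^a_\mu=\left(\delta_{ab}-\tfrac16R_{acbd}\phi^c\phi^d+\dots\right)
\partial_\mu\phi^b ,
\end{equation}
with a constant tensor $H_{abcd}=H_{bacd}=H_{cdab}$. For $SU(N)$ one has
$u_\mu=\lambda^ae^a_\mu$.

At order $T^8$ these terms give $2H_{abab}J_{\mu\nu}J_{\mu\nu}$. A further
tadpole on the vertex multiplies this by $(1-\rho I/6)^4$, and a tadpole on a
line multiplies it by $(1-\rho I/3)^{-2}$. The two corrections cancel at first
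order in $I$, so that only the basketball is left. Its vertex with two
derivatives is
\begin{equation}
\Gamma=\tfrac13(sS_s+tS_t+uS_u),\qquad S_s=R_{1324}+R_{1423},
\end{equation}
where $S_t$ and $S_u$ follow by crossing and $S_s+S_t+S_u=0$. With
${\cal H}=H_{abcd}R_{acbd}$ we have $H\cdot S_s=2{\cal H}$ and
$H\cdot S_t=H\cdot S_u=-{\cal H}$. Consequently
\begin{equation}
p^{(2)}=-{\cal H}\,\bb{(K_1\cdot K_2)(K_3\cdot K_4)(s-\sigma/3)}
=-\tfrac14{\cal H}A .
\label{class2}
\end{equation}
The term with $\sigma$ has dropped out. Indeed, if the line $K_4$ is cancelled,
then $K_3\cdot K_4=-K_3\cdot(K_1+K_2)-K_3^2$ consists of a part which is odd in
$K_3$ and a part which cancels a second line.

For $SU(N)$ we use $f_{abc}\lambda^a\lambda^b=iN\lambda^c$ and the Jacobi
identity. The four couplings in \eqref{lag} contribute to ${\cal H}$ the amounts
$-2NL_0$, $4L_1$, $-2L_2$ and $NL_3$, each multiplied by $N(N^2-1)$. Thus
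${\cal H}=-N(N^2-1)\ell$. Restoring $F$, we arrive at
\begin{equation}
p_{10}=\frac{N(N^2-1)}{F^6}\left[\frac{N^2}{384}\,C+\frac\ell4\,A\right].
\label{p10AC}
\end{equation}

\section{The Absence of a Chiral Logarithm}

The vacuum part of $Y$ is proportional to $(P^2)^{1-\epsilon}$ and has a pole.
We separate this pole, and we split $W$ into its trace and a traceless part:
\begin{equation}
Y=\kappa P^2+Y_R,\qquad
W_{\mu\nu}=-\frac Y{d-1}\left(\delta_{\mu\nu}-\frac{P_\mu P_\nu}{P^2}\right)
+\hat W_{\mu\nu}.
\end{equation}
Here $\kappa=1/(16\pi^2\epsilon)$ plus a finite constant which we may choose
freely. The tensor $\hat W$ vanishes at $T=0$ and has no pole. Equations
\eqref{lin} and \eqref{cross} give
\begin{gather}
A=\sumint_PP^2Y_R^2,\qquad\sumint_PY^3=\sumint_PY_R^3+3\kappa A,\label{Y3}\\
\sumint_PP^2\tr\hat W^2=-\Big(3+\frac1{d-1}\Big)A .\label{cross2}
\end{gather}
Furthermore $\tr W^3=-Y^3/(d-1)^2-3Y\tr\hat W^2/(d-1)+\tr\hat W^3$. The terms
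of $C$ which contain $\kappa$ are therefore
\begin{equation}
\kappa A\left[-3-\frac3{(d-1)^2}+\frac3{d-1}\Big(3+\frac1{d-1}\Big)\right]
=\frac{3(4-d)}{d-1}\,\kappa A\ \longrightarrow\ \frac A{8\pi^2}.
\label{pole}
\end{equation}
The pole has cancelled and has left a finite term.

We must still exclude a pole from the last sum-integral, the one over $P$. For
large $P$ the thermal parts of $Y$ and $W$ have asymptotic expansions which are
linear in the traceless tensors $\sumint_KK_{\mu_1}\cdots K_{\mu_l}/K^2$. These
have $l=2,4,\dots$ and are of order $T^{l+2}$. We multiply each resulting
asymptotic term of the integrand by a smooth function of $P^2$ which removes
small $P$, and apply the Poisson formula to the frequency sum. The terms with
nonzero winding are finite.

The term without winding is an ordinary $d$ dimensional integral. It can have a
pole only if the integrand has degree $-4$, which means that it carries
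$T^{10}$. It then contains either the tensor of rank eight or the product of
those of ranks two and four. No invariant can be formed from either, so the
average over the directions of $P$ vanishes for every $d$.

Hence $A$ and $C$ are finite. Since $\ell$ is finite too, \eqref{p10AC} is a pure
power of $T$. The same argument shows that the sum-integrals of $Y_R$ and
$\hat W$, with an additional factor $P^\delta$, are analytic near
$\epsilon=\delta=0$. We may thus set $d=4$ in them and regulate with $P^\delta$
instead.

The sphere provides an independent test of the coefficients in Section 3. By
\eqref{class1} and \eqref{Y3} its four loop graphs have the pole
$-n(n-1)(n-3)\kappa A/16$. With the usual couplings $l_1,l_2$ one has
${\cal H}=n(n-1)(l_1-l_2/2)$. The known poles of these couplings are
$-\gamma_i/(32\pi^2\epsilon)$, with $\gamma_1=(3n-7)/6$ and $\gamma_2=2/3$; they
can be read off from the appendix of \cite{Hof}. Then \eqref{class2} has the pole
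$+n(n-1)(n-3)\kappa A/16$, and the sum is finite for every $n$.

We now make the integrands explicit. We choose units with $2\pi T=1$, so that
$P=(m,{\bf k})$ with integer $m$, and we write $k=|{\bf k}|$ and
$P=\sqrt{m^2+k^2}$. A line of frequency $j$ is $e^{-|j|r}/(4\pi r)$ in three
dimensional position space. The frequency sums in the bubbles are
\begin{align}
\sum_je^{-(|j|+|m-j|)r}&=e^{-|m|r}(\coth r+|m|)\equiv v_m(r),\\
\sum_j(2j-m)^2e^{-(|j|+|m-j|)r}&=v_m''(r)-\tfrac23|m|(m^2-1)e^{-|m|r}.
\end{align}
We subtract the corresponding integrals over $j$ and transform back to
${\bf k}$. With the spherical Bessel functions $j_0,j_2$ and with
$h(r)=\coth r-1/r-r/3$ we define
\begin{equation}
y=P^2\!\int_0^\infty\!dr\,j_0(kr)e^{-|m|r}h(r),\qquad
z=P^2\!\int_0^\infty\!dr\,j_2(kr)e^{-|m|r}h(r).
\label{yz}
\end{equation}
For $m=0$ the limit $|m|\to0$ is understood. The first sum shows that the thermal
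part of $8\pi^2Y$ is $y$. The second gives $\int dr\,j_0(kr)(e^{-|m|r}h)''$ for
the thermal part of $8\pi^2W_{44}$. Because $j_0''=(2j_2-j_0)/3$, this equals
$(2z-y)k^2/(3P^2)$. With a suitable constant in $\kappa$ we thus have
\begin{equation}
8\pi^2Y_R=y-P^2\ln P\equiv\bar y,
\end{equation}
and $8\pi^2\hat W$ has the transverse eigenvalues $2z/3$, $-z/3$ and $-z/3$.

Finally we introduce the notation
\begin{equation}
\{f\}=\frac1\pi\sum_{m=-\infty}^\infty\int_0^\infty dk\,k^2P^\delta f ,
\qquad\text{continued analytically to }\delta=0 ,
\end{equation}
so that $\sumint_Pf=\{f\}/(4\pi^2)$, and we define
\begin{equation}
a=\{P^2\bar y^2\},\qquad
c=\left\{-\tfrac{10}9\bar y^3-\tfrac23\bar yz^2+\tfrac29z^3\right\}.
\label{ac}
\end{equation}
Including the finite term \eqref{pole} and restoring the temperature, we find
\begin{equation}
A=4\pi^4a\,T^{10},\qquad C=\tfrac12\pi^2(a+c)\,T^{10}.
\end{equation}
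Inserting these into \eqref{p10AC} gives \eqref{p10}, and with it \eqref{main}.

\section{Evaluation of the Two Constants}

\subsection*{The constant $a$}

Let $\Delta(x)$ be the thermal propagator. Then $Y$ is the Fourier transform of
$-2(\partial_\mu\Delta)^2$, which equals $-\Box\Delta^2$ for $x\neq0$. With
${\cal N}=\Box(4\pi^2\Delta)^2$ we have
\begin{equation}
a=-\frac1{\pi^2}\int d^4x\;{\cal N}\,\Box{\cal N}.
\label{apos}
\end{equation}
The integral extends over one period in $x_4$. As in Section 4, its term of
degree $-4$ has zero angular average in $d$ dimensions. Dimensional
regularization therefore amounts to removing a small ball around $x=0$ and
dropping the power divergences.

It is easier to remove a small cylinder around the time axis and to correct for
this afterwards. The frequency components of $\Delta^2$ are
$Tv_m/(16\pi^2r^2)$, so that
\begin{equation}
a_{\rm cyl}=-\frac12\int_0^\infty dr\,{\cal F},\qquad
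{\cal F}=\sum_m\Big(D_m\frac{v_m}r\Big)\Big(D_m^2\frac{v_m}r\Big),\qquad
D_m=\partial_r^2-m^2 .
\end{equation}
We put $\chi=\coth r$ and $V=2/\sinh^2r$. Then $D_mv_m=Vv_m$, and
\begin{equation}
\sum_mv_m^2=\chi\left(1+\tfrac54V\right),\qquad
\sum_mm^2v_m^2=\chi\left(V+\tfrac78V^2\right).
\end{equation}
These relations express ${\cal F}$ through $\chi$ and $1/r$. The outcome can be
written as
\begin{equation}
{\cal F}=\chi\left(\frac{36}{r^6}+\frac{720}{r^8}+\frac{3564}{r^{10}}\right)
+\frac{dX}{dr},
\label{Fred}
\end{equation}
\begin{equation}
\begin{split}
X={}&-\frac{32V^2+80V^3+35V^4}{32r^2}-\chi\frac{52V^2+47V^3}{8r^3}
-\frac{64V+250V^2+133V^3}{16r^4}\\
&+\chi\frac{72-98V-187V^2}{10r^5}-\frac{252V+117V^2}{8r^6}
+\chi\frac{192-3V}{2r^7}-\frac{99V}{4r^8}+\frac{396\chi}{r^9},
\end{split}
\end{equation}
as one verifies with $\chi'=-V/2$, $V'=-2\chi V$ and $\chi^2=1+V/2$.

The function $X$ vanishes at infinity, and its Laurent series at $r=0$ has the
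constant term $31/42525$. The first term of \eqref{Fred} has no part
proportional to $1/r$ at the origin. We integrate it with
$\int_0^\infty r^{\nu-1}(\chi-1)dr=2^{1-\nu}\Gamma(\nu)\zeta(\nu)$ and the
functional equation of $\zeta$. This yields
\begin{equation}
a_{\rm cyl}=\frac{31}{85050}+\frac4{105}\left[\frac{\zeta'(6)}{\zeta(6)}
-2\frac{\zeta'(8)}{\zeta(8)}+\frac{\zeta'(10)}{\zeta(10)}\right].
\end{equation}

For the correction we write $r=x\sin\theta$. We denote by $U_l$ the Chebyshev
polynomial $U_l(\cos\theta)=\sin((l+1)\theta)/\sin\theta$ and by $B_l$ the
Bernoulli numbers. Near the origin
\begin{equation}
4\pi^2\Delta=\frac1{x^2}+\sum_{l=0,2,\dots}b_l\,x^lU_l,\qquad
b_l=\frac{|B_{l+2}|}{(l+2)!}.
\end{equation}
Using $\Box(x^\nu U_l)=[\nu(\nu+2)-l(l+2)]x^{\nu-2}U_l$ and
$U_2U_4=U_2+U_4+U_6$, we find that the coefficient of $x^{-4}$ in
${\cal N}\Box{\cal N}$ is
\begin{equation}
f(\theta)=1024\left[16b_8U_8+b_2b_4(9U_2-7U_4-16U_6)\right].
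\end{equation}
The finite part of $\int{\cal N}\Box{\cal N}$ for the cylinder exceeds that for
the ball by $\int d\Omega\,f\ln\sin\theta$. For even $l>0$ the mean of
$U_l\ln\sin\theta$ over the three sphere is $-2/[l(l+2)]$. The excess is
therefore $-2\pi^2\cdot26/467775$, and $a=a_{\rm cyl}-52/467775$. This is
\eqref{aval}.

\subsection*{The constant $c$}

We put $q=(10y^2+2z^2)/3$ and order \eqref{ac} by powers of $\ln P$. Then
$c=c_1+c_2+c_3$, where
\begin{gather}
c_1=\left\{\tfrac{10}9P^6\ln^3P-\tfrac{10}3\,yP^4\ln^2P\right\},\qquad
c_2=\{qP^2\ln P\},\\
c_3=\frac1\pi\sum_{m=-\infty}^{\infty}\int_0^\infty dk\,k^2
\left(-\tfrac{10}9y^3-\tfrac23yz^2+\tfrac29z^3\right).
\label{c3}
\end{gather}
From now on $\cos\theta=m/P$. The Taylor series of $h$ gives for large $P$
\begin{equation}
y\sim\sum_{l=2,4,\dots}\eta_l\frac{U_l}{P^l},\qquad
z\sim\sum_{l=2,4,\dots}\eta_l\frac{\sin^2\theta\;U_l''}{l(l-1)P^l},\qquad
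\eta_l=\frac{2^{l+2}B_{l+2}}{(l+1)(l+2)},
\label{asym}
\end{equation}
where the primes refer to $\cos\theta$. Both functions are bounded and fall like
$P^{-2}$, so that \eqref{c3} converges absolutely. For the other two parts we
use the Poisson formula, which gives for even $l$
\begin{equation}
\{P^{\nu-4}U_l\}=(-1)^{l/2}(l+1)\,
\frac{\zeta(\nu)\,\Gamma\big(\frac{l+\nu}2\big)}
{2\pi^\nu\,\Gamma\big(2+\frac{l-\nu}2\big)}\equiv\Omega_l(\nu).
\label{poisson}
\end{equation}

The part $c_1$ requires $\{P^{\nu-6}y\}$ near $\nu=10$. In position space this
involves the integral of $x^{-\nu}\Delta^2$ over all of four dimensional space.
We write $\Delta^2$ as a double sum over images and omit the diagonal terms,
which form the vacuum part. Each image is expanded in the $U_l$, as in the
Gegenbauer technique \cite{CKT}, after which the radial integrals are integrals
of powers. The result is
$\{P^{\nu-6}y\}=\Omega_0(\nu)\Psi(\nu)/(2\zeta(\nu))$ with
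\begin{equation}
\begin{split}
\Psi(\nu)=\sum_{i=1}^\infty i^{-\nu}\bigg[&-\frac8{\nu(\nu-2)}
+2\sum_{l=0}^\infty(-1)^l\Big(\frac1{2l+4-\nu}+\frac1{2l+\nu}\Big)\\
&+8\sum_{l=2,4,\dots}\Big(\frac1{2l+4-\nu}+\frac1{\nu-2}\Big)
\sum_{j>i}\Big(\frac ij\Big)^{l+2}\\
&+8\sum_{l=0,2,\dots}\Big(\frac1{2l+\nu}-\frac1{\nu-2}\Big)
\sum_{j=1}^{i-1}\Big(\frac ji\Big)^l
+\frac{16}{(\nu-2)(\nu-4)}\sum_{j=1}^i\frac{i^2}{j^2}\bigg].
\end{split}
\end{equation}
The first line comes from the pairs of images $(0,\pm i)$ and $(i,-i)$. The
other lines come from pairs at different nonzero distances. In the last term
their remaining $l=0$ part has been combined with the term $-2I$ of $Y$.

Near $\nu=10+\delta$ we write
\begin{equation}
\frac{\Psi}{2\zeta}=\frac1\delta+\omega_0+\omega_1\delta+\dots,\qquad
\Omega_0=\frac{4\,\delta}{10395}\,(1+\omega_*\delta+\dots),
\end{equation}
where $\omega_*=47/24-\gamma_E-\ln\pi+\zeta'(10)/\zeta(10)=0.235692$. The series
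give $\omega_0=0.027716$ and $\omega_1=0.470989$. The third derivative of
$\Omega_0$ cancels between the two terms of $c_1$, which leaves
\begin{equation}
c_1=-\frac{16}{6237}\,(\omega_1+\omega_*\omega_0).
\label{c1}
\end{equation}

In $c_2$ the contribution of the frequency $m$ is the convergent integral
\begin{equation}
e_m=\frac1\pi\int_0^\infty dk\left(k^2P^2q-\frac{56}{2025}\right)\ln P
+\frac{28}{2025}|m| .
\end{equation}
Here we have used that $\int_0^\infty dk\ln P$ continues to $\pi|m|/2$. By
\eqref{asym},
\begin{equation}
P^2q=\frac{8(5U_2^2+16\sin^4\theta)}{6075\,P^2}
-\frac{64(12U_6+3U_4+17U_2)}{42525\,P^4}+O(P^{-6}).
\end{equation}
For $m>0$ these two terms contribute $-\frac4{135}m\ln2m$ and $16/(2835m)$ to
$e_m$. We subtract them and add back their regulated sums, which follow from
\eqref{poisson}. This gives
\begin{equation}
\begin{split}
c_2={}&e_0+2\sum_{m=1}^\infty
\left[e_m+\frac4{135}m\ln2m-\frac{16}{2835\,m}\right]\\
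&+\frac8{135}\left[\zeta'(-1)+\frac{\ln2}{12}\right]
-\frac{32}{2835}\left[\ln2-\gamma_E+\frac{15}{16}\right].
\end{split}
\label{c2}
\end{equation}
The terms of the series fall like $m^{-3}\ln m$. This completes the exact
determination of $c$.

The decimal value was obtained by hand as follows. The differences of $y/P^2$
and $z/P^2$ between $m$ and $m+2$ are elementary functions. Both can therefore be
carried to large $m$, where \eqref{asym} applies. For example, $y=0.032432$ and
$z=-0.180700$ at $m=0$, $k=1$. We used the trapezoidal rule in $\ln k$ with step
$\frac12\ln2$ for $m=0$, and in ${\rm arsinh}\,k$ with step
${\rm arsinh}\frac12$ for $|m|=1$. The higher frequencies were estimated from
their expansion in $1/m$. The contributions to $10^3c$ are:
\begin{center}
\begin{tabular}{llr}
$c_1$&&$-1.225$\\
$c_2$&$m=0$&$22.079$\\
&series, $m=1$&$-0.691$\\
&series, $m\geq2$&$0.315$\\
&second line of \eqref{c2}&$-18.270$\\
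$c_3$&$m=0$&$-0.862$\\
&$m\neq0$&$-0.004$\\\hline
&sum&$1.342$
\end{tabular}
\end{center}
Two exact values test this procedure. With the same points we find
$\{P^2\bar y^2\}=-3.44\times10^{-5}$, while \eqref{aval} gives
$-3.426\times10^{-5}$. We also find $\{P^2z^2\}=1.709\times10^{-4}$, while
\eqref{cross2} requires $-5a=1.713\times10^{-4}$. These comparisons check the
closed form of $a$ and the crossing relation as well. From them we estimate the
error of $c$ to be a few units in $10^{-6}$.

\section{The Gluon Condensate with Light Quarks}

For two flavors $\ell=(l_2-2l_1)/2=(\bar l_2-\bar l_1)/(96\pi^2)$, where
$\bar l_1$ and $\bar l_2$ are the scale independent constants of \cite{GaLe}.
Equation \eqref{main} becomes
\begin{equation}
\langle G^2\rangle_0-\langle G^2\rangle_T=
\frac{\pi^2}{270}\frac{T^8}{F^4}\left(\ln\frac{\Lambda_p}T-\frac14\right)
+\xi_2\frac{T^{10}}{F^6}+\dots,
\end{equation}
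\begin{equation}
\xi_2=\frac{3\pi^2}{16}\left[c+a+2a(\bar l_2-\bar l_1)\right].
\end{equation}
Pion scattering gives $\bar l_1=-0.4\pm0.6$ and $\bar l_2=4.3\pm0.1$
\cite{CGL}, so that
\begin{equation}
\xi_2=(1.82\pm0.08)\times10^{-3}.
\end{equation}
The four loop graphs dominate this number, and it remains positive as long as
$\bar l_2-\bar l_1$ stays below about 19. With $F=0.087$ GeV and
$\Lambda_p=0.275$ GeV the new term increases the loss of condensate by about 1\%
at $T=0.05$ GeV, 9\% at $0.10$ GeV and 22\% at $0.13$ GeV. Toward the upper end of
this range the terms of order $T^{12}$ and the heavier hadrons can no longer be
neglected. The loss itself remains a very small fraction of
$\langle G^2\rangle_0$.

For three massless flavors one may set $L_0=0$, so that $\ell=2L_2-4L_1-3L_3$.
The coefficient of $T^{10}/F^6$ in the loss of condensate is then
\begin{equation}
\xi_3=\frac{3\pi^2}{16}\left[9(a+c)+768\pi^2a\,\ell\right]
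\simeq0.0218-0.48\,\ell .
\end{equation}
The empirical value of $\ell$ is of order $10^{-2}$ \cite{GaLe}, so that $\xi_3$
is positive as well.

When the quarks have a mass $m_q$, we define $G^2$ by writing the trace as
$-G^2+m_q\bar\psi\psi$. The thermal change of $\langle\bar\psi\psi\rangle$ is
$-\partial p/\partial m_q$. Equation \eqref{leut} is then replaced by the known
relation \cite{Agas}
\begin{equation}
\langle G^2\rangle_T-\langle G^2\rangle_0=
\left(4-T\frac\partial{\partial T}-m_q\frac\partial{\partial m_q}\right)p .
\label{mass}
\end{equation}
The quark condensate enters here with the sign opposite to that in equation
(5.13) of \cite{Mill}. The dependence of $p$ on the pion mass $M$ is known
through three loops \cite{GeLe}, and \eqref{p10} is the limit $M/T\to0$ of the
next order. If $M$ is counted as at most of order $T^2/F$, mass corrections to
\eqref{p10} are of higher order. In that regime the pressure of \cite{GeLe}
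together with \eqref{p10} gives the gluon condensate completely through order
$T^{10}$. We have not calculated the four loop term for $M\sim T$, which is the
case of the physical pion mass.

\section{Summary, Conclusions and Speculations}

We have carried the low temperature expansion of the gluon condensate, and of
the equation of state, from order $T^8$ to order $T^{10}$ in the chiral limit.
The new term \eqref{main} is a pure power of the temperature. Besides $F$ it
contains one scale independent combination of the couplings with four
derivatives, which is known from meson scattering. No new parameter is needed.

The absence of the logarithm is a property of the chiral group. It follows from
the crossing relation \eqref{cross}, which makes the poles of the scalar and
vector channels cancel. For fields on the sphere $S^n$ the four loop pole is
proportional to $n(n-1)(n-3)a$. The Lorentz invariant $O(3)$ model therefore does
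have a term $T^{10}\ln T$.

The identities of Section 3 use only the cancellation of propagators, and we
expect them to have counterparts for massive pions. These would give the gluon
condensate at the physical pion mass to the same order, and also the $T^8$ term
of the quark condensate. We do not know whether $c$ has a closed form like that
of $a$.

\begin{thebibliography}{99}
\bibitem{trace} J.~C.~Collins, A.~Duncan and S.~D.~Joglekar, Phys.\ Rev.\ D16
(1977) 438; N.~K.~Nielsen, Nucl.\ Phys.\ B120 (1977) 212.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\
B147 (1979) 385.
\bibitem{Leut} H.~Leutwyler, ``Deconfinement and chiral symmetry'', in
{\it QCD 20 Years Later} (World Scientific, 1993).
\bibitem{GeLe} P.~Gerber and H.~Leutwyler, Nucl.\ Phys.\ B321 (1989) 387.
\bibitem{BoMi} G.~Boyd and D.~E.~Miller, hep-ph/9608482.
\bibitem{Mill} D.~E.~Miller, ``Anomalous currents and gluon condensates in QCD at
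finite temperature'', hep-ph/9907535.
\bibitem{lattice} S.~Bors\'anyi et al., Phys.\ Lett.\ B730 (2014) 99;
A.~Bazavov et al., Phys.\ Rev.\ D90 (2014) 094503.
\bibitem{g6} K.~Kajantie et al., arXiv:2610.23675; M.~Chala, L.~Gil and
J.~L\'opez Miras, arXiv:2610.23676.
\bibitem{Hof} C.~P.~Hofmann, hep-ph/9706418.
\bibitem{largeN} A.~Bochkarev and J.~Kapusta, hep-ph/9602405; J.~O.~Andersen,
D.~Boer and H.~J.~Warringa, hep-ph/0408033.
\bibitem{AYZ} J.~O.~Andersen, Q.~Yu and H.~Zhou, arXiv:2205.03072.
\bibitem{ChRo} C.~Cheung and R.~A.~Rosen, ``Thermal positivity'',
arXiv:2606.05136.
\bibitem{ArZh} P.~Arnold and C.~Zhai, Phys.\ Rev.\ D50 (1994) 7603.
\bibitem{Gyn} A.~Gynther, M.~Laine, Y.~Schr\"oder, C.~Torrero and A.~Vuorinen,
hep-ph/0703307.
\bibitem{GaLe} J.~Gasser and H.~Leutwyler, Ann.\ Phys.\ 158 (1984) 142;
Nucl.\ Phys.\ B250 (1985) 465.
\bibitem{BCE} J.~Bijnens, G.~Colangelo and G.~Ecker, Ann.\ Phys.\ 280 (2000) 100.
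\bibitem{Elit} S.~Elitzur, Nucl.\ Phys.\ B212 (1983) 501; F.~David, Commun.\
Math.\ Phys.\ 81 (1981) 149.
\bibitem{CKT} K.~G.~Chetyrkin, A.~L.~Kataev and F.~V.~Tkachov, Nucl.\ Phys.\
B174 (1980) 345.
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl.\ Phys.\ B603
(2001) 125.
\bibitem{Agas} N.~O.~Agasian, hep-ph/0104193.
\end{thebibliography}

\end{document}
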